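\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
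\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The Laplace spectrum on exponential solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the right-invariant Laplacians of an exponential solvable Lie group $G$, acting on $\cL^p$ for $1\leq p<\infty$. Their spectra are known to be independent of $p$ when the algebra $\cL^1(G)$ is symmetric. We prove the converse. Every non-symmetric $G$ carries Laplacians whose $\cL^p$ spectrum, for each $p\neq2$, has positive upper density in a parabolic region of the complex plane. These Laplacians have no differentiable $\cL^p$ functional calculus. No coadjoint orbit is assumed to be closed, so the result applies to the Iwasawa group of every simple Lie group of real rank at least two.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A Lie group $G$ with Lie algebra $\fg$ is called \emph{exponential} if $\exp:\fg\to G$ is a diffeomorphism. Such a group is solvable. Examples are the simply connected nilpotent groups, the affine group of the line, the group $\mathrm{Sol}$, and the Iwasawa groups $AN$, which act simply transitively on the symmetric spaces of noncompact type. Their representations are described by the orbit method \cite{bernat,LL}. This has made them a standard testing ground for analysis on spaces of exponential volume growth.

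We now describe the operators. Fix a left Haar measure on $G$, and let $X\in\fg$ act on functions as the right-invariant vector field $Xf(x)=\frac{d}{dt}f(\exp(-tX)x)|_{t=0}$. If $X_1,\dots,X_k$ generate $\fg$, then
\[ L=-\sum_{j=1}^k X_j^2 \]
is a \emph{sub-Laplacian}. If they form a basis, it is a \emph{Laplacian}. The operator $L$ is essentially self-adjoint on $C_c^\infty(G)$, and $e^{-tL}$ is left convolution with a probability density $h_t$. We thus have a contraction semigroup on $\cL^p(G)$ for $1\leq p<\infty$, and we write $\sigma_p(L)$ for the spectrum of minus its generator. One always has $\sigma_2(L)=[0,\infty)$; see \cite{HLM}. A bounded Borel function $F$ is an \emph{$\cL^p$ multiplier} of $L$ if $F(L)$ extends from $\cL^p\cap\cL^2$ to a bounded operator on $\cL^p$.

When does the spectrum depend on $p$? On a complete manifold with Ricci curvature bounded below, Sturm \cite{sturm} showed that it does not if the volume grows uniformly subexponentially. On hyperbolic space and other symmetric spaces of noncompact type it is a parabolic region that varies with $p$ \cite{DST,taylor}. Charalambous and Rowlett \cite{CR} found a family of such regions in the $\cL^p$ spectrum of every conformally compact manifold.

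On a Lie group the volume growth does not decide the question, and the group algebra enters. One says that $G$ is \emph{symmetric} if every self-adjoint element of the Banach $*$-algebra $\cL^1(G)$ has real spectrum. By an argument going back to Hulanicki \cite{hul}, on a symmetric group $\sigma_p(L)=\sigma_2(L)$ for all $p$ and $L$. The symmetric exponential groups are known. For $\ell\in\fg^*$, let $\Omega(\ell)$ be the coadjoint orbit and put
\[ \fg(\ell)=\{X\in\fg:\ell([X,\fg])=0\},\qquad \fm(\ell)=\fg(\ell)+[\fg,\fg]. \]
Let $\fm(\ell)^\infty$ be the intersection of the descending central series of $\fm(\ell)$. \emph{Boidol's condition} \cite{boidol} is
\begin{equation}\tag{B} \ell|_{\fm(\ell)^\infty}\neq0. \end{equation}
Poguntke \cite{pog} proved that an exponential group is non-symmetric if and only if some $\ell$ satisfies (B).

The problem considered here is the converse of Hulanicki's result: is the failure of symmetry always visible in the $\cL^p$ spectrum of some Laplacian? Christ and M\"uller \cite{CM} gave the first example of a sub-Laplacian on an exponential group that is of \emph{holomorphic $\cL^p$-type}. This means that all of its continuous $\cL^p$ multipliers extend holomorphically near some point of $\sigma_2(L)$, and it forces $\sigma_p(L)\neq\sigma_2(L)$. Ludwig and M\"uller \cite{LM} treated large classes of groups. They conjectured that holomorphic type occurs exactly when some \emph{closed} orbit satisfies (B).

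The closest work to ours is that of Hebisch, Ludwig and M\"uller \cite{HLM}. They proved that every sub-Laplacian is of holomorphic $\cL^p$-type for $p\neq2$ if some orbit satisfies (B) and has closed restriction to the nilradical. They report that Poguntke independently obtained $\sigma_p(L)\neq\sigma_2(L)$ under this hypothesis. Compact extensions of these groups are treated in \cite{LMS}.

All of these results require a closed orbit. Without one, the published results that we know point the other way. The Iwasawa group of a simple group of real rank at least two is non-symmetric, and its only closed orbits are points. By the work of Hebisch \cite{hebisch} and of Cowling, Giulini, Hulanicki and Mauceri \cite{CGHM}, it carries a distinguished Laplacian for which every function in $C_c^\infty(\R)$ is an $\cL^p$ multiplier for all $p$. We show that nevertheless the converse holds on every exponential group.

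\begin{thm}\label{th1}
Let $G$ be an exponential Lie group and let $1\leq p<\infty$, $p\neq2$. The following are equivalent.
\begin{enumerate}
\item $G$ is symmetric.
\item No $\ell\in\fg^*$ satisfies {\rm(B)}.
\item $\sigma_p(L)=[0,\infty)$ for every sub-Laplacian $L$ on $G$.
\item $\sigma_p(L)\subset\C$ has area zero for every Laplacian $L$ on $G$.
\end{enumerate}
\end{thm}

The new implication is (4)$\Rightarrow$(2). For the Iwasawa groups it gives the following.

\begin{cor}\label{cor1}
Let $AN$ be the Iwasawa subgroup of a noncompact connected semisimple Lie group with finite center, and let $p\neq 2$. Then $\sigma_p(L)=[0,\infty)$ for all Laplacians $L$ on $AN$ if and only if no simple factor has real rank greater than one.
\end{cor}

There is also a Riemannian formulation.

\begin{cor}\label{cor2}
Let $G$ be an exponential Lie group. The $\cL^p$ spectrum of the Laplace--Beltrami operator is independent of $p\in[1,\infty)$ for every right-invariant metric on $G$ if and only if $G$ is unimodular and symmetric.
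\end{cor}

Our next result locates the additional spectrum. For $0<a<b$ let
\[ \Pi(a,b)=\left\{z\in\C:\ \Rea z>0,\ \ a\sqrt{\Rea z}<\Ima z<b\sqrt{\Rea z}\right\}, \]
and let $\Pi_R(a,b)$ be the part of this region where $\Rea z<R$. A Borel set $\Sigma$ has \emph{positive upper density} in $\Pi(a,b)$ if
\[ \limsup_{R\to\infty}\frac{\operatorname{area}(\Sigma\cap\Pi_R(a,b))}{\operatorname{area}(\Pi_R(a,b))}>0. \]

\begin{thm}\label{th2}
Let $G$ be a non-symmetric exponential Lie group. There are a basis $T,W_1,\dots,W_n$ of $\fg$ and constants $\kappa,s_*>0$ such that for almost every $s>s_*$ the Laplacian
\[ L_s=-T^2-s\sum_{j=1}^nW_j^2 \]
has the following property. For every $p\in[1,\infty)\setminus\{2\}$ and all $0<a<b<\kappa\,|2/p-1|$, the set $\sigma_p(L_s)$ has positive upper density in $\Pi(a,b)$.
\end{thm}

The same operators fail to have a differentiable functional calculus.

\begin{thm}\label{th3}
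In the setting of Theorem \ref{th2}, for almost every $s>s_*$ and every $p\neq2$, some function in $C_c^\infty(\R)$ is not an $\cL^p$ multiplier of $L_s$.
\end{thm}

Our construction resembles the one in \cite{CR}. There an approximate eigenfunction is a product $\phi(x)b(y)x^\lambda$. The factor $b$ confines it to a set where the curvature is almost constant, $\phi$ is a long cutoff, and $\Rea\lambda$ is dictated by $p$. We use vector-valued functions of the same shape on $G$, namely
\begin{equation}\label{eq:shape} \mathbf 1_V(x)\,e^{-i\zeta\chi(x)}\,\pi(x^{-1})u,\qquad \Ima\zeta=\frac1p-\frac12. \end{equation}
Here $V$ is a large F\o lner set, $\chi:G\to\R$ is a homomorphism, and $u$ is a vector of a unitary representation $\pi$, concentrated near one point of its orbit. The resulting approximate eigenvalues again lie along parabolas.

In \cite{CR} the error tends to zero at a fixed spectral parameter. Ours is small only in comparison with the frequency, and for a non-self-adjoint operator that does not locate any spectrum. In \cite{HLM} the closed orbit supplies compactness and hence true eigenvalues. Instead, we give $s$ a negative imaginary part. This damps everything away from the point of concentration and produces a true pole of the resolvent. We then return to real $s$ by subharmonicity, as in Hartogs' lemma.

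Several ingredients are taken from earlier work. Analytic families of representations on mixed $\cL^p$ spaces, combined with the transference principle of Coifman and Weiss \cite{CW}, come from \cite{CM,LM,HLM}. Proposition \ref{prop:transfer} is a version of that method. The reduction to a harmonic oscillator is classical \cite{simon,sjostrand}. Christiansen and Hislop \cite{CH} used plurisubharmonicity to pass from complex to real potentials in the study of resonances.

\subsection{Organization and outline}
In \S\ref{s:construction} we choose a point of $\fg^*$, construct approximate eigenfunctions concentrated at it, and show that they give a pole of the resolvent when $s$ is complex. In \S\ref{s:resolvent} we show that a point of the $\cL^p$ resolvent set excludes such poles when $s$ is real. Comparing the two statements proves Theorems \ref{th1} and \ref{th2} and the corollaries. Theorem \ref{th3} is proved in \S\ref{s:multipliers}, and \S\ref{s:conclude} records what remains open.

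\section{Construction of approximate eigenfunctions}\label{s:construction}

In this section $G$ is exponential and non-symmetric. We write $x\cdot\xi$ for the coadjoint action. We use the following standard facts about exponential groups \cite{bernat,LL}.
\begin{enumerate}
\item[(a)] No $\ad X$ has a nonzero purely imaginary eigenvalue. The exponential of a subalgebra is a closed subgroup.
\item[(b)] The stabilizer of $\ell$ is $\exp\fg(\ell)$. The orbit $\Omega(\ell)$ is locally closed, and is an embedded copy of $G/\exp\fg(\ell)$.
\item[(c)] Every $\ell$ has a \emph{Pukanszky polarization}. This is a subalgebra $\fp\supset\fg(\ell)$ with $\ell([\fp,\fp])=0$ and $\dim\fg/\fp=\dim\fp/\fg(\ell)$, such that $P=\exp\fp$ satisfies $P\cdot\ell=\ell+\fp^\perp$.
\end{enumerate}

\begin{lem}\label{le:data}
There are $\ell\in\fg^*$, $T\in\fg(\ell)$, a Pukanszky polarization $\fp$ of $\ell$, a subalgebra $\fk\supset\fp$, and $\chi\in\fg^*$ vanishing on $[\fg,\fg]$, such that
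\begin{equation}\label{eq:data} \ell(T)=1,\qquad\chi(T)\neq0,\qquad\chi(Y)=\tr_{\fg/\fk}\ad Y\quad(Y\in\fk). \end{equation}
Moreover, $-\ell$ is not in the closure of $\Omega(\ell)$.
\end{lem}

\begin{proof}
First let $\ell$ be arbitrary. The roots of $\fg$ are its weights on $\fg_\C$, and they vanish on $[\fg,\fg]$. Choose $T\in\fg(\ell)$ so that every root vanishing at $T$ vanishes on all of $\fg(\ell)$. Let $\fv\subset\fg_\C$ be the sum of the generalized eigenspaces of $\ad T$ with nonzero eigenvalue. Then $\mathfrak j=\fv+[\fv,\fv]$ is an ideal of $\fg_\C$, contained in $\fm(\ell)_\C$. The roots that occur in $\fg_\C/\mathfrak j$ vanish at $T$, and hence on $\fm(\ell)$. By Engel's theorem $\fm(\ell)_\C/\mathfrak j$ is nilpotent. Since also $\fv=[T,\fv]$, we have
\begin{equation}\label{eq:v} \fm(\ell)^\infty\subset\fv+[\fv,\fv],\qquad\ell(\fv)=0. \end{equation}

Now take $\ell$ satisfying (B). By \eqref{eq:v}, $\fv\not\subset\fg(\ell)_\C$, so $\ad T$ has a nonzero eigenvalue on $\fg/\fg(\ell)$. Choose $\fp$ as in (c). The form $\ell([\cdot,\cdot])$ is a nondegenerate $\ad T$-invariant pairing between $\fg/\fp$ and $\fp/\fg(\ell)$. Therefore $\ad T$ has a nonzero eigenvalue on $\fg/\fp$.

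Let $\fg=\fa_0\supset\fa_1\supset\dots\supset\fa_m=0$ be ideals with irreducible quotients, and put $\fk_i=\fp+\fa_i$. The eigenvalues of $\ad T$ on $\fa_i/\fa_{i+1}$ are equal or conjugate. The same holds on its quotient $\fk_i/\fk_{i+1}$. By (a), the trace of $\ad T$ on some $\fk_i/\fk_{i+1}$ is nonzero. Take the first such $i$ and set $\fk=\fk_{i+1}$, so that $\tr_{\fg/\fk}\ad T\neq0$.

The functional $\tr_{\fg/\fk}\ad$ on $\fk$ vanishes on $\fk\cap[\fg,\fg]$, whose elements act nilpotently. It therefore extends to some $\chi\in\fg^*$ vanishing on $[\fg,\fg]$. Adding a multiple of $\chi$ to $\ell$ preserves $\fg(\ell)$ and the properties in (c). In this way we arrange that $\ell(T)=1$.

Suppose that $-\ell$ lies in the closure of $\Omega=\Omega(\ell)$. Then $\Omega$ and $-\Omega$ have the same closure, and both are open and dense in it. So $x\cdot\ell=-\ell$ for some $x$, and $x^2\in\exp\fg(\ell)$. Since $\exp$ is injective, $x\in\exp\fg(\ell)$. Thus $\ell=0$, which is false.
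\end{proof}

We fix these data and a basis $W_1,\dots,W_n$ of $\ker\ell$. We set $\kappa=|\chi(T)|$, and give $\fg^*$ the norm $|\xi|^2=\xi(T)^2+\sum_j\xi(W_j)^2$.

For $r\geq1$, let $\cD_r$ be the space of smooth functions on $G$, compactly supported modulo $P$, such that
\begin{equation}\label{eq:ind} u(x\exp Y)=e^{-ir\ell(Y)+\frac12\tr_{\fg/\fp}\ad Y}\,u(x),\qquad Y\in\fp. \end{equation}
Then $|u|^2$ is a density on $G/P$, and we set $\|u\|^2=\int_{G/P}|u|^2$. Left translation defines a unitary representation $\pi_r$ on the completion $\cH_r$. Put
\[ D_X=-i\,d\pi_r(X),\qquad\|u\|_W^2=\sum_j\|D_{W_j}u\|^2. \]
Let $\cF_r\subset\cH_r$ be the completion of $\cD_r$ for the norm $\|u\|+\|D_Tu\|+\|u\|_W$.

For $\Rea s>0$, the form $\|D_Tu\|^2+s\|u\|_W^2$ on $\cF_r$ defines an $m$-sectorial operator $H_r(s)$. For $\zeta\in\C$ we define, on the domain of $H_r(s)$,
\begin{align*}
H_r(s,\zeta)&=(D_T+\zeta\chi(T))^2+s\sum_j(D_{W_j}+\zeta\chi(W_j))^2\\
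&=H_r(s)+2\zeta B+\zeta^2\Big(\chi(T)^2+s\sum_j\chi(W_j)^2\Big),
\end{align*}
where $B=\chi(T)D_T+s\sum_j\chi(W_j)D_{W_j}$. The resolvent of this family is holomorphic in $(s,\zeta)$ on the open set where it exists \cite[Ch.~VII]{kato}.

If $\Ima s\leq0$ and $\Ima z>0$, the numerical range gives $\|(H_r(s)-z)^{-1}\|\leq1/\Ima z$. For such $s,z$ and for $u\in\cD_r$, we expand near $\zeta=0$:
\begin{equation}\label{eq:taylor} \la(H_r(s,\zeta)-z)^{-1}u,u\ra=\sum_{m\geq0}\alpha_m(s)\,\zeta^m. \end{equation}
We denote the radius of convergence by $\varrho(r,s,z,u)$. The aim of this section is an upper bound for this radius when $\Ima s<0$.

\begin{lem}\label{le:pointwise}
For $\eta\in\fg^*$ and $u\in\cF_r$,
\[ \|(D_T-r\eta(T))u\|^2+\sum_j\|(D_{W_j}-r\eta(W_j))u\|^2\geq r^2\int_{G/P}\dist(\eta,xP\cdot\ell)^2\,|u|^2. \]
\end{lem}

\begin{proof}
It suffices to take $u\in\cD_r$. At a point $x$ with $u(x)\neq0$, write $D_Xu(x)=(\xi(X)+i\xi'(X))u(x)$ with $\xi,\xi'\in\fg^*$. If $X=\Ad(x)Y$ with $Y\in\fp$, then \eqref{eq:ind} gives $\xi(X)=r\ell(Y)$. Hence $\xi/r\in x\cdot(\ell+\fp^\perp)=xP\cdot\ell$. The integrand on the left side is at least $|\xi-r\eta|^2|u(x)|^2$.
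\end{proof}

We next describe the operators near the base point of $G/P$. Identify a complement of $\fp$ in $\fg$ with $\R^d$. Let $U\subset\R^d$ be a small ball about $0$, so that $y\mapsto\exp(y)P$ is a chart near $\overline U$. Put $S(\exp y\exp Y)=\ell(y)+\ell(Y)$ for $y\in U$ and $Y\in\fp$. Multiplication by $e^{irS}$ turns an element of $\cD_r$ into a half-density on $U$, which we regard as a function of $y$. In this trivialization
\begin{equation}\label{eq:local} D_X=-i\left(a_X\cdot\nabla+\tfrac12\operatorname{div}a_X\right)+r\,c_X. \end{equation}
Here $a_X$ is the vector field on $G/P$ induced by $X$, and $c_X=-XS$. Both are real, smooth and independent of $r$. We have $c_X(0)=\ell(X)$, and $a_X(0)=0$ exactly when $X\in\fp$.

The relation $[D_X,D_Y]=-iD_{[X,Y]}$ gives $a_X\cdot\nabla c_Y-a_Y\cdot\nabla c_X=c_{[X,Y]}$. In particular,
\[ a_X(0)\cdot\nabla c_Y(0)=\ell([X,Y]),\qquad X\in\fg,\ Y\in\fp. \]
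Thus $Y\mapsto\nabla c_Y(0)$ maps $\fp$ onto $\R^d$, with kernel $\fg(\ell)$. It follows that the map $X\mapsto(a_X(0),\nabla c_X(0))$ is onto $\R^{2d}$ and vanishes at $T$. So its restriction to $\ker\ell$ is still onto.

We rescale by the unitary substitution $f(y)=r^{d/4}\psi(v)$, $v=\sqrt r\,y$. As $r\to\infty$, Taylor expansion in \eqref{eq:local} gives
\begin{align*}
r^{-1/2}D_{W_j}&\longrightarrow\Lambda_j=-i\,a_{W_j}(0)\cdot\nabla+\nabla c_{W_j}(0)\cdot v,\\
D_T-r&\longrightarrow\Theta=-i\left(a_T'(0)v\cdot\nabla+\tfrac12\tr a_T'(0)\right)+\tfrac12c_T''(0)(v,v),
\end{align*}
in the sense that the coefficients converge in $C^\infty_{\rm loc}(\R^d)$. In the same sense, uniformly for bounded $\zeta$,
\begin{equation}\label{eq:limit} r^{-1}\left(H_r(s,\zeta)-r^2\right)\longrightarrow A(s)+2\chi(T)\zeta,\qquad A(s)=2\Theta+s\sum_j\Lambda_j^2. \end{equation}

Let $\cB=\{\psi\in\cL^2(\R^d):|\nabla\psi|,\,|v|\psi\in\cL^2(\R^d)\}$. Each of $-i\partial_{v_k}$ and $v_k$ is a linear combination of the $\Lambda_j$. Hence $\sum_j\|\Lambda_j\psi\|^2$ is equivalent to the square of the norm of $\cB$. The form of $\Theta$ is symmetric and bounded on $\cB$. So there is $s_*>0$ such that, for $\Rea s>s_*$, the form of $A(s)$ is closed and sectorial on $\cB$. The associated operators form a holomorphic family with compact resolvent, self-adjoint for real $s$ \cite[Ch.~VII, \S4]{kato}. We record two consequences.
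\begin{enumerate}
\item[(A1)] If $\Ima s\leq0$, the spectrum of $A(s)$ is a discrete subset of the closed lower half-plane.
\item[(A2)] If $s_0>s_*$ is real, then $A(s_0)$ has a real eigenvalue $\mu_0$. For complex $s$ near $s_0$, the operator $A(s)$ has an eigenvalue $\mu(s)$ such that $\mu(s)\to\mu_0$ as $s\to s_0$.
\end{enumerate}

The next lemma shows the effect of a complex $s$: every approximate eigenfunction with eigenvalue near $r^2$ concentrates at the point $r\ell$.

\begin{lem}\label{le:concentrate}
Fix $C_0>0$ and $s$ with $\Rea s>0>\Ima s$. There is a constant $C$ such that the following holds for large $r$. If
\[ |\zeta|\leq C_0,\qquad|z-r^2|\leq C_0r,\qquad\|u\|=1,\qquad\|(H_r(s,\zeta)-z)u\|\leq C_0r, \]
then $\|(D_T-r)u\|^2+\|u\|_W^2\leq Cr$.
\end{lem}

\begin{proof}
The real part of $\la(H_r(s,\zeta)-z)u,u\ra$ gives $\|D_Tu\|+\|u\|_W\leq Cr$. Hence $\|Bu\|\leq Cr$, and $e=(H_r(s)-r^2)u$ satisfies $\|e\|\leq Cr$. The imaginary part of $\la e,u\ra$ now gives
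\begin{equation}\label{eq:W} \|u\|_W^2\leq Cr. \end{equation}

Since $T\in\fg(\ell)$, the map $\Ad(\exp tT)$ preserves $\ker\ell$. Therefore $\|\pi_r(\exp tT)u\|_W\leq e^{C|t|}\|u\|_W$. Put $Q=D_T/r$, a self-adjoint operator. The resolvents $(Q\pm i)^{-1}$ are integrals of $\pi_r(\exp(tT/r))$ against $e^{-|t|}$ over a half-line. For large $r$ they therefore preserve $\cF_r$, and are bounded for $\|\cdot\|_W$ uniformly in $r$. The same is true of $f_\pm(Q)$ and $g_\pm(Q)$, where
\[ f_\pm(t)=\frac{(t\pm1)^2}{2(t^2+1)},\qquad g_\pm(t)=\frac{(t\mp1)(t\pm1)^3}{4(t^2+1)^2}, \]
since these functions are polynomials in $(t+i)^{-1}$ and $(t-i)^{-1}$.

Set $u_\pm=f_\pm(Q)u$. Then $u=u_++u_-$, and $\|u_\pm\|_W^2\leq Cr$ by \eqref{eq:W}. The identity $(t^2-1)g_\pm=(t\mp1)^2f_\pm^2$ gives
\[ \|(D_T\mp r)u_\pm\|^2=\la e,g_\pm(Q)u\ra-s\sum_j\la D_{W_j}u,D_{W_j}g_\pm(Q)u\ra\leq Cr. \]
Apply Lemma \ref{le:pointwise} to $u_-$ with $\eta=-\ell$. Since $-\ell$ is at positive distance from $\Omega(\ell)$, we obtain $r^2\|u_-\|^2\leq Cr$. Consequently
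\[ \|(D_T-r)u\|\leq\|(D_T-r)u_+\|+\|(D_T+r)u_-\|+2r\|u_-\|\leq C\sqrt r. \qedhere \]
\end{proof}

For the rest of the section we fix $s$ with $\Rea s>s_*$ and $\Ima s<0$. We also fix sequences
\begin{equation}\label{eq:seq} r_k\to\infty,\qquad z_k=r_k^2+r_kw_k,\qquad w_k\to w,\qquad\Ima w>0. \end{equation}
Let $Z$ be the set of $\zeta$ such that $w-2\chi(T)\zeta$ is an eigenvalue of $A(s)$. By (A1), $Z$ is discrete and $0\notin Z$.

\begin{lem}\label{le:lower}
For each compact set $\Gamma\subset\C\setminus Z$ there is $c>0$ such that
\[ \|(H_{r_k}(s,\zeta)-z_k)u\|\geq c\,r_k\|u\| \]
for all large $k$, all $\zeta\in\Gamma$, and all $u$ in the domain.
\end{lem}

\begin{proof}
Otherwise, along a subsequence, there are $\zeta_k\to\zeta\in\Gamma$ and unit vectors $u_k$ with $\|(H_{r_k}(s,\zeta_k)-z_k)u_k\|=o(r_k)$. By Lemma \ref{le:concentrate},
\begin{equation}\label{eq:conc} \|(D_X-r_k\ell(X))u_k\|\leq C_X\sqrt{r_k},\qquad X\in\fg. \end{equation}

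The projection $\Omega(\ell)\to G/P$, $x\cdot\ell\mapsto xP$, is smooth, and $\Omega(\ell)$ is embedded. Hence $\dist(\ell,xP\cdot\ell)$ is at least $c'|y|$ at the point $y\in U$, and at least $c'$ outside the chart, for some $c'>0$. Let $f_k$ be the expression of $u_k$ in the chart. By Lemma \ref{le:pointwise} with $\eta=\ell$, the mass of $u_k$ outside the chart is $O(1/r_k)$, and $\||y|f_k\|^2=O(1/r_k)$. The fields $a_X$ span the tangent space, and $c_X(y)-\ell(X)=O(|y|)$. So \eqref{eq:local} and \eqref{eq:conc} give $\|\nabla f_k\|^2=O(r_k)$.

The rescaled functions $\psi_k$ therefore satisfy
\[ \int_{\sqrt{r_k}U}\left(|\nabla\psi_k|^2+|v|^2|\psi_k|^2\right)dv\leq C,\qquad\int_{\sqrt{r_k}U}|\psi_k|^2\,dv\to1. \]
By Rellich's theorem a subsequence converges in $\cL^2_{\rm loc}$ to some $\psi\in\cB$. The bound on $|v|\psi_k$ ensures that $\|\psi\|=1$. By \eqref{eq:limit}, $(A(s)+2\chi(T)\zeta-w)\psi=0$ in the sense of distributions. Since $C_c^\infty(\R^d)$ is dense in $\cB$, the function $\psi$ is an eigenfunction of $A(s)$. Thus $\zeta\in Z$, a contradiction.
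\end{proof}

\begin{prop}\label{prop:pole}
Let $\mu$ be an eigenvalue of $A(s)$, and let $\rho>|w-\mu|/(2\kappa)$. For all large $k$ there is $u_k\in\cD_{r_k}$ such that $\varrho(r_k,s,z_k,u_k)<\rho$.
\end{prop}

\begin{proof}
Put $\zeta_0=(w-\mu)/(2\chi(T))$, so that $|\zeta_0|<\rho$. Choose a small circle $\gamma$ about $\zeta_0$ and an arc joining it to $0$, both lying in $\{|\zeta|<\rho\}\setminus Z$. Let $\Gamma$ be their union, and let $c$ be given by Lemma \ref{le:lower}. The operator $H_{r_k}(s,\zeta)-z_k$ is invertible at $\zeta=0$. By the method of continuity it is invertible for all $\zeta\in\Gamma$, and the inverse has norm at most $1/(cr_k)$.

An eigenfunction of $A(s)$ with eigenvalue $\mu$ lies in $\cB$, and is smooth by ellipticity. Multiply it by $\beta(v/R)$, where $\beta\in C_c^\infty$ equals $1$ near $0$. The commutator of $A(s)$ with $\beta(v/R)$, applied to an element of $\cB$, tends to zero in $\cL^2$ as $R\to\infty$. So there is $\psi\in C_c^\infty(\R^d)$ with $\|\psi\|=1$ and $\|(A(s)-\mu)\psi\|\leq c/4$.

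Our approximate eigenfunction $u_k\in\cD_{r_k}$ is the unit vector given in the chart by $r_k^{d/4}\psi(\sqrt{r_k}\,y)$. By \eqref{eq:limit}, for large $k$ and all $\zeta\in\gamma$,
\[ \left\|r_k^{-1}(H_{r_k}(s,\zeta)-z_k)u_k-2\chi(T)(\zeta-\zeta_0)u_k\right\|\leq c/2. \]
Apply $r_k(H_{r_k}(s,\zeta)-z_k)^{-1}$ and pair with $u_k$. This gives
\begin{equation}\label{eq:circle} \left|1-2\chi(T)(\zeta-\zeta_0)\,r_k\la(H_{r_k}(s,\zeta)-z_k)^{-1}u_k,u_k\ra\right|\leq\tfrac12,\qquad\zeta\in\gamma. \end{equation}

Suppose that the series \eqref{eq:taylor} converges for $|\zeta|<\rho$. Since $\Gamma$ is connected, the sum of the series agrees with the matrix coefficient of the resolvent on $\gamma$. The expression inside the absolute value in \eqref{eq:circle} then extends holomorphically inside $\gamma$, with value $1$ at $\zeta_0$. This contradicts the maximum principle.
\end{proof}

\section{The resolvent set}\label{s:resolvent}

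We now turn to $\cL^p(G)$. Write $\theta_p=|1/p-1/2|$, and let $C_f$ denote left convolution with $f$. Since $L$ is real and symmetric, each $F(L)$ is its own transpose. By duality and interpolation, an $\cL^p$ multiplier is an $\cL^q$ multiplier whenever $\theta_q\leq\theta_p$, with no larger norm.

Solvable groups are amenable, and we use three consequences of this. First, for each compact set $E\ni e$ and each $\varepsilon>0$, there is a compact set $V$ of positive measure with $|EV|\leq(1+\varepsilon)|V|$ \cite{EG}. Second, every unitary representation extends to $C^*(G)$, the norm closure of $\{C_f:f\in\cL^1(G)\}$ in the operators on $\cL^2(G)$. Third, by a theorem of Herz \cite{herz}, a bounded operator on $\cL^p(G)$ that commutes with right translations is also bounded on $\cL^2(G)$.

\begin{lem}\label{le:herz}
Let $L$ be a sub-Laplacian and let $z\notin\sigma_p(L)$. Then $z\notin\sigma_2(L)$, and $t\mapsto(t-z)^{-1}$ is an $\cL^p$ multiplier of $L$.
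\end{lem}

\begin{proof}
The $\cL^p$ resolvent commutes with right translations, so it is bounded on $\cL^2$. It is a left inverse of $L-z$ on the core $C_c^\infty(G)$. Hence the self-adjoint operator $L$ has $z$ in its resolvent set, and the two resolvents agree on $\cL^p\cap\cL^2$.
\end{proof}

Return to the data of Lemma \ref{le:data}. We regard $\chi$ also as the homomorphism $\exp X\mapsto\chi(X)$ from $G$ to $\R$.

\begin{prop}\label{prop:transfer}
Let $s>0$, $p\neq2$ and $u\in\cD_r$. Let $F\in C_0[0,\infty)$ be an $\cL^p$ multiplier of $L_s$. Then the function $\tau\mapsto\la F(H_r(s,\tau))u,u\ra$ on $\R$ extends holomorphically to the strip $|\Ima\zeta|<\theta_p$.
\end{prop}

\begin{proof}
Put $\pi^\zeta(x)=e^{i\zeta\chi(x)}\pi_r(x)$. For real $\tau$ this is a unitary representation. The operator $d\pi^\tau(L_s)$ is essentially self-adjoint on $\cD_r$, its closure is $H_r(s,\tau)$, and $\pi^\tau(h_t)=e^{-tH_r(s,\tau)}$ \cite{nelson,poulsen}. The decaying exponentials span a dense subspace of $C_0[0,\infty)$. Hence
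\begin{equation}\label{eq:calc} F(L_s)\in C^*(G),\qquad\pi^\tau(F(L_s))=F(H_r(s,\tau)). \end{equation}

By induction in stages, $\pi_r$ is induced from a unitary representation $\sigma$ of $K=\exp\fk$. In view of \eqref{eq:data}, an element $u$ of $\cD_r$ becomes a continuous $\cH_\sigma$-valued function, compactly supported modulo $K$, with $u(xk)=e^{\chi(k)/2}\sigma(k)^{-1}u(x)$. For $1<q<\infty$ define
\[ \|u\|_{(q)}^q=\int_{G/K}\left\|e^{(1/q-1/2)\chi(x)}u(x)\right\|_{\cH_\sigma}^q. \]
The integrand is a density on $G/K$, so the integral is invariant under left translation of the integrand. The completion $E_q$ for this norm is isometric to a subspace of $\cL^q(G/K;\cH_\sigma)$. The representation $\pi^\zeta$ is isometric on $E_q$ when $\Ima\zeta=1/q-1/2$. H\"older's inequality gives $|\la u,u'\ra|\leq\|u\|_{(q)}\|u'\|_{(q')}$. For fixed $u\in\cD_r$, the norms $\|u\|_{(q)}$ are bounded independently of $q$.

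Let $\Ima\zeta=1/q-1/2$, and let $f\in\cL^1(G)$ be supported in a compact set $E\ni e$. For a compact set $V$ consider the $E_q$-valued function
\[ \Psi(x)=\mathbf 1_{E^{-1}V}(x)\,\pi^\zeta(x^{-1})u, \]
which is of the form \eqref{eq:shape}. For $x\in V$ we have $C_f\Psi(x)=\pi^\zeta(x^{-1})\pi^\zeta(f)u$. By Fubini's theorem and the Marcinkiewicz--Zygmund theorem, $C_f$ has the same norm on $E_q$-valued $\cL^q$ functions as on scalar ones. Therefore
\[ |V|\,\|\pi^\zeta(f)u\|_{(q)}^q\leq\|C_f\|_{q\to q}^q\,|E^{-1}V|\,\|u\|_{(q)}^q. \]
Letting $|E^{-1}V|/|V|\to1$, we obtain
\begin{equation}\label{eq:transfer} |\la\pi^\zeta(f)u,u\ra|\leq C(u)\,\|C_f\|_{q\to q},\qquad\Ima\zeta=\frac1q-\frac12. \end{equation}

It remains to approximate $F(L_s)$ by such convolutions. For an operator $M$ and a compact set $V$ of positive measure, define the weak integral
\[ \Phi_V(M)=\frac1{|V|}\int_G\mathbf 1_{Vg^{-1}}\,M\,\mathbf 1_{Vg^{-1}}\,dg. \]
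Since $\int_G\mathbf 1_V(xg)\,dg=|V|$ for all $x$, H\"older's inequality shows that $\Phi_V$ does not increase any $\cL^q$ operator norm. It sends convolution with $f(x)$ to convolution with $f(x)|V\cap xV|/|V|$. Choose $V_j$ so that $|V_j\cap xV_j|/|V_j|\to1$ locally uniformly. Then $\Phi_{V_j}(M)\to M$ in norm for every $M\in C^*(G)$.

Let $\varphi_j\in C_c(G)$ be an approximate identity of probability densities. The operator $F(L_s)C_{\varphi_j}$ is convolution with $F(L_s)\varphi_j\in\cL^2(G)$. Hence $\Phi_{V_j}(F(L_s)C_{\varphi_j})=C_{f_j}$ for some compactly supported $f_j\in\cL^1(G)$. We have $C_{f_j}\to F(L_s)$ in $C^*(G)$, and
\[ \|C_{f_j}\|_{q\to q}\leq\|F(L_s)\|_{p\to p}\qquad\text{whenever }\theta_q\leq\theta_p. \]
By \eqref{eq:transfer}, the entire functions $\la\pi^\zeta(f_j)u,u\ra$ are uniformly bounded on the strip. By \eqref{eq:calc}, they converge on $\R$ to $\la F(H_r(s,\tau))u,u\ra$. Vitali's theorem completes the proof.
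\end{proof}

For $s>0$, let $\Sigma_p(s)$ be the set of $z$ with $\Ima z>0$ such that $t\mapsto(t-z)^{-1}$ is not an $\cL^p$ multiplier of $L_s$. By Lemma \ref{le:herz} and interpolation,
\begin{equation}\label{eq:incl} \Sigma_q(s)\subset\Sigma_p(s)\subset\sigma_p(L_s)\qquad\text{if }\theta_q\leq\theta_p. \end{equation}
The $\cL^p$ norm of $(L_s-z)^{-1}$ is a supremum of continuous functions of $(s,z)$. So $\{(s,z):z\in\Sigma_p(s)\}$ is a Borel set. Proposition \ref{prop:transfer} shows that
\begin{equation}\label{eq:real} \varrho(r,s,z,u)\geq\theta_p\qquad\text{if }s>0,\ \Ima z>0\text{ and }z\notin\Sigma_p(s). \end{equation}

The following lemma carries this lower bound from real to complex $s$. For $s_0>0$ let
\[ \mathbb D=\{s\in\C:|s-s_0|<s_0/2,\ \Ima s<0\}, \]
and let $\omega_s$ be the harmonic measure on $\partial\mathbb D$ seen from $s\in\mathbb D$.

\begin{lem}\label{le:hartogs}
Let $\mathcal W$ be a compact subset of the open upper half-plane, and let $p\neq2$. There is $\rho_0\in(0,\theta_p)$, depending only on $s_0$, $\mathcal W$ and $p$, with the following property. Let $r\geq1$, $z\in r^2+r\mathcal W$ and $u\in\cD_r$. Let $J$ be a Borel subset of the diameter of $\mathbb D$ such that $z\notin\Sigma_p(s)$ for all $s\in J$. Then
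\[ \varrho(r,s_1,z,u)\geq\theta_p^{\,\omega_{s_1}(J)}\,\rho_0^{\,1-\omega_{s_1}(J)}\qquad\text{for all }s_1\in\mathbb D. \]
\end{lem}

\begin{proof}
Let $s\in\overline{\mathbb D}$ and $u'=(H_r(s)-z)^{-1}f$. Then $\|u'\|\leq\|f\|/\Ima z$, and
\[ \|Bu'\|^2\leq C\Rea\la H_r(s)u',u'\ra\leq C\left(\frac1{\Ima z}+\frac{|z|}{(\Ima z)^2}\right)\|f\|^2\leq C'\|f\|^2, \]
where $C'$ depends only on $s_0$ and $\mathcal W$. By a Neumann series, there is $\rho_0\in(0,\theta_p)$ such that $\|(H_r(s,\zeta)-z)^{-1}\|\leq2/\Ima z$ for $|\zeta|\leq\rho_0$. The coefficients $\alpha_m$ in \eqref{eq:taylor} are thus holomorphic near $\overline{\mathbb D}$, and on $\overline{\mathbb D}$ they satisfy $|\alpha_m|\leq2\|u\|^2\rho_0^{-m}/\Ima z$.

By subharmonicity,
\[ \frac1m\log|\alpha_m(s_1)|\leq\int_{\partial\mathbb D}\frac1m\log|\alpha_m|\,d\omega_{s_1}. \]
The integrands are uniformly bounded above. Their upper limit is at most $-\log\rho_0$ everywhere, and by \eqref{eq:real} it is at most $-\log\theta_p$ on $J$. The result follows from Fatou's lemma and the Cauchy--Hadamard formula.
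\end{proof}

\begin{proof}[Completion of the proofs of Theorems \ref{th1} and \ref{th2}]
Let $G$ be non-symmetric. Fix $p\neq2$ and $0<a<b<2\kappa\theta_p$. We claim that $\Sigma_p(s)$ has positive upper density in $\Pi(a,b)$ for almost every $s>s_*$.

Suppose not. Then there is a bounded Borel set $J\subset(s_*,\infty)$ of positive measure such that $\Sigma_p(s)$ has density zero in $\Pi(a,b)$ for each $s\in J$. By Fubini's theorem and dominated convergence, the mean over $z\in\Pi_R(a,b)$ of the measure of $\{s\in J:z\in\Sigma_p(s)\}$ tends to zero as $R\to\infty$. Hence there are $z_k\in\Pi(a,b)$ with $\Rea z_k\to\infty$ such that the sets
\[ J_k=\{s\in J:z_k\notin\Sigma_p(s)\} \]
satisfy $|J\setminus J_k|\to0$.

Let $s_0>s_*$ be a Lebesgue density point of $J$, and let $\mu_0$ be as in (A2). For large $k$, define $r_k>0$ by $r_k^2+\mu_0r_k=\Rea z_k$. Then $z_k=r_k^2+r_kw_k$ with $w_k=\mu_0+i\Ima z_k/r_k$. After passing to a subsequence, $w_k\to w=\mu_0+i\varepsilon$ with $a\leq\varepsilon\leq b$. Let $\rho_0$ be given by Lemma \ref{le:hartogs} for a compact subset of the upper half-plane that contains all the $w_k$.

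Choose $\rho$ with $b/(2\kappa)<\rho<\theta_p$, and put $s_1=s_0-i\delta$. We write $\omega_{s_1}(J)$ for the harmonic measure of $J\cap\partial\mathbb D$. As $\delta\downarrow0$ we have $\mu(s_1)\to\mu_0$ by (A2). We also have $\omega_{s_1}(J)\to1$, because $s_0$ is a density point. We may therefore fix $\delta>0$ so that
\[ \frac{|w-\mu(s_1)|}{2\kappa}<\rho<\theta_p^{\,\omega_{s_1}(J)}\rho_0^{\,1-\omega_{s_1}(J)}. \]
By the first inequality and Proposition \ref{prop:pole}, for large $k$ there is $u_k\in\cD_{r_k}$ with $\varrho(r_k,s_1,z_k,u_k)<\rho$. On the other hand, $\omega_{s_1}(J_k)\to\omega_{s_1}(J)$, since harmonic measure is absolutely continuous. By the second inequality and Lemma \ref{le:hartogs}, $\varrho(r_k,s_1,z_k,u_k)>\rho$ for large $k$. This contradiction proves the claim.

Apply the claim to all rational $p$, $a$ and $b$, and discard the union of the resulting null sets. By \eqref{eq:incl}, the claim then holds for all admissible $p$, $a$ and $b$ at once. Since $2\theta_p=|2/p-1|$, Theorem \ref{th2} follows.

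We turn to Theorem \ref{th1}. The equivalence of (1) and (2) is Poguntke's theorem, and (3)$\Rightarrow$(4) is trivial. Theorem \ref{th2} gives (4)$\Rightarrow$(1). For completeness we recall why (1) implies (3). Each $h_t$ is self-adjoint in $\cL^1(G)$, so $e^{-tL}$ has real spectrum on $\cL^p$. If $z\in\sigma_p(L)$, then $e^{-tz}$ belongs to that spectrum for every $t>0$. So $z$ is real, and $z\geq0$ because the semigroup is contractive. The reverse inclusion $[0,\infty)\subset\sigma_p(L)$ is contained in Lemma \ref{le:herz}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Suppose that all noncompact simple factors have real rank one. For any $\ell$, the space $\fv$ in \eqref{eq:v} is the complexified sum of the nilradicals of some of the factors of $AN$. It is a subalgebra, so \eqref{eq:v} shows that (B) fails.

Otherwise there are simple restricted roots $\alpha,\beta$ with $\la\alpha,\beta\ra<0$, and root vectors $X\in\fg_\alpha$, $Y\in\fg_\beta$ with $[X,Y]\neq0$. Choose $\ell$ with $\ell([X,Y])\neq0$ that vanishes on $\fa$ and on every root space other than $\fg_{\alpha+\beta}$. Choose $T\in\fa$ with $\alpha(T)=-\beta(T)=1$. Then $T$ stabilizes $\ell$. The eigenvectors $X$ and $Y$ of $\ad T$ lie in $\fm(\ell)^\infty$, and hence so does $[X,Y]$. Thus (B) holds. In both cases the conclusion follows from Theorem \ref{th1}.
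\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
If $G$ is unimodular, the Laplace--Beltrami operators of the right-invariant metrics are exactly the Laplacians, so Theorem \ref{th1} applies. Otherwise, let $X_j$ be an orthonormal basis for such a metric. Multiplication by a square root of the modular function gives a unitary equivalence between the Laplace--Beltrami operator and $-\sum X_j^2+\frac14\sum(\tr\ad X_j)^2$. So $0$ is not in the $\cL^2$ spectrum. It is in the $\cL^1$ spectrum, because the heat semigroup of a homogeneous manifold preserves integrals.
\end{proof}

\begin{remark}
The operators in Theorem \ref{th2} are explicit. Let $G$ be the group of upper triangular $3\times3$ matrices with positive diagonal and determinant one. Put $T=\frac13\operatorname{diag}(-1,2,-1)$ and
\[ L_s=-T^2-s\left(E_{12}^2+E_{23}^2+(E_{11}-E_{33})^2+(T-E_{13})^2\right), \]
where each matrix stands for its right-invariant vector field. Let $\ell$ equal $1$ at $T$ and vanish on the other four basis elements. Then \eqref{eq:data} holds with $\fk=\fp=\operatorname{span}(T,E_{23},E_{13})$ and $\chi(T)=-1$. So Theorem \ref{th2} holds for this family with $\kappa=1$.
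\end{remark}

\section{Multipliers}\label{s:multipliers}

A smooth functional calculus on $\cL^p$ would force the resolvent to be bounded at every intermediate exponent. This is how we deduce Theorem \ref{th3}.

\begin{proof}[Proof of Theorem \ref{th3}]
Let $s>s_*$ lie outside the null set discarded in \S\ref{s:resolvent}, and write $L=L_s$. Suppose that every function in $C_c^\infty(\R)$ is an $\cL^p$ multiplier of $L$, for some $p\neq2$. Define $q\neq2$ by $1/q=\frac12(1/p+1/2)$.

Let $\Ima z>0$ and $R>2|z|$. Choose $\varphi\in C_c^\infty(\R)$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $[0,R]$. The function $\varphi(t)/(t-z)$ lies in $C_c^\infty(\R)$, so it is an $\cL^q$ multiplier. The operator $(1-\varphi(L))e^{-tL}$ has norm at most $e^{-Rt}$ on $\cL^2$, and its norm on $\cL^p$ is bounded uniformly in $t$. By interpolation, its norm on $\cL^q$ is at most $Ce^{-Rt/2}$. Hence
\[ (1-\varphi(L))(L-z)^{-1}=\int_0^\infty e^{tz}(1-\varphi(L))e^{-tL}\,dt \]
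is bounded on $\cL^q$. Adding the two parts shows that $z\notin\Sigma_q(s)$. Thus $\Sigma_q(s)$ is empty, whereas we proved in \S\ref{s:resolvent} that it has positive area.
\end{proof}

\section{Concluding Remarks}\label{s:conclude}

Theorem \ref{th1} shows that the symmetry of an exponential group, a property of its whole group algebra, is decided by the $\cL^p$ spectra of its Laplacians for any single $p\neq2$. Closed orbits play no part in this. The behavior of an individual Laplacian is not determined by the group. On the Iwasawa group of a simple group of higher rank, every test function is an $\cL^p$ multiplier of the distinguished Laplacian \cite{CGHM}, while this fails for the Laplacians of Theorem \ref{th3}.

Three points are left open by our method. It gives almost every large $s$, but does not certify any particular value. It gives a set of positive upper density in the parabolic region, and we do not know whether the spectrum contains the whole region, as happens on conformally compact manifolds \cite{CR}. Finally, we have not proved that these Laplacians are of holomorphic $\cL^p$-type, which is a stronger property than the one in Theorem \ref{th3}. A proof along the present lines would seem to require control of the resolvent up to the real axis, and the constant $\rho_0$ in Lemma \ref{le:hartogs} degenerates there.

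\end{document}
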